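# A short counting proof of Samorodnitsky's moment estimate for random linear codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be the number of words of weight $\gamma n$ in a random binary linear code. Samorodnitsky, extending work of Linial and Mosheiff, determined the exponential order of the central moments of $X$ up to order linear in $n$. We give a short, self-contained proof with explicit constants. Up to normalization, the $k$-th central moment is exactly a number of pairs of matrices with $AU=0$. The matrices $A$ of rank one give the main term. Every other $A$ is handled by looking at one row of its reduced echelon form.

## 1. The theorem and what is new

Let $h(\cdot)$ be the binary entropy function. Fix $0<\gamma<\frac12$ and $0<\lambda<h(\gamma)$, and write
$$h=h(\gamma),\qquad \delta=h-\lambda .$$
Let $n$ be such that $m=\lambda n$ is an integer and $i=\gamma n$ is an even integer. Let $L\subset\mathbb F_2^n$ be the set of vectors of weight $i$. Its size $N=\binom ni$ satisfies the standard bounds $2^{hn}/(n+1)\le N\le 2^{hn}$.

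Let $M$ be a uniformly random $m\times n$ matrix over $\mathbb F_2$, and put
$$X=|L\cap\ker M|,\qquad p=2^{-m}.$$
The weight enumerator of the even-weight vectors in $\mathbb F_2^k$ is
$$Z_k(x)=\sum_{j\text{ even}}\binom kj x^j=\frac{(1+x)^k+(1-x)^k}{2}.$$
Following [LM], for $k\ge2$ define $F=F(k,\gamma)$ by
$$2^{F}=\min_{x>0}\ x^{-\gamma k}Z_k(x),$$
and put
$$\Phi=F-\tfrac k2h-\left(\tfrac k2-1\right)\lambda .$$

### Known results

Third-order moments were computed by Blinovsky, Erez and Litsyn [BEL]. Linial and Mosheiff [LM] treated all $k=o(n/\log n)$. In that range they showed that, once $\Phi>0$, the normalized $k$-th central moment is $2^{n\Phi}\,n^{-k/4}\,2^{O(k)}$. Samorodnitsky reached linear order.

**Theorem A** ([S, Theorem 1.2]). *Let $\epsilon=\min\{\lambda,h(\gamma)-\lambda\}$. There are constants $c_\epsilon,C_\epsilon>0$ such that for all integers $C_\epsilon\le k\le c_\epsilon n$,*
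$$\frac{\mathbb E(X-\mathbb EX)^k}{\operatorname{Var}(X)^{k/2}}=2^{\,n\Phi+O(k\log n)} .$$

In [S] the equality is stated "up to lower order terms", and we have written those terms out. By the result of [LM], an error of order $k\log n$ in the exponent is unavoidable.

To my knowledge, the proof in [S] is the only previous proof of Theorem A. It has four stages:

1. Möbius inversion reduces the moment to a sum over $k$-tuples without coloops.
2. These tuples are enumerated by a basis and a covering sequence of dependencies.
3. Fourier duality and an iterated Hölder inequality bound each count by a product of norms of a Krawtchouk polynomial.
4. The products are compared using the convexity of $F$ in $k$ and the asymptotics of Krawtchouk norms, both imported from [LM, KS]. For odd $k$, the lower bound also uses where the norm is attained relative to the roots of the polynomial.

### This paper

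We prove the following explicit form of Theorem A.

**Theorem 1.** *For every integer $k$ with $\dfrac{8}{\gamma\delta}\le k\le\dfrac{\delta n}{8}$,*
$$\frac{1}{k(n+1)^k}\ \le\ \frac{\mathbb E(X-\mathbb EX)^k}{p^{k-1}\,2^{nF}}\ \le\ 2 .$$
*The lower bound holds for every $k\ge2$.*

The main contribution is the proof, which occupies Sections 2–5. An exact identity with nonnegative terms (Lemma 2) replaces the first stage above. A pigeonhole argument (Lemma 3) and a geometric series replace the other three in the upper bound. The lower bound needs only a count of zero-sum tuples, which we also prove directly (Lemma 4).

The proof uses no Krawtchouk polynomials, no Hölder inequality and no convexity in $k$. It treats odd and even $k$ together, and it does not need the restriction $k<\lambda n$ of [S]. No result of [S], [LM] or [KS] is assumed.

Section 6 is an optional complement. It lowers the limit $8/(\gamma\delta)$ to $2+8/\delta$, so that $C_\epsilon=O(1/\epsilon)$, as in the proof in [S]. It also determines the even moments up to a factor $1+o(1)$.

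## 2. The moment is a count

Identify a tuple $(u_1,\dots,u_k)\in L^k$ with the $k\times n$ matrix $U$ having these rows. For an $m\times k$ matrix $A$ over $\mathbb F_2$, and for $t\ge1$, let
$$S(A)=\#\{U\in L^k: AU=0\},\qquad T_t=\#\{(u_1,\dots,u_t)\in L^t: u_1+\dots+u_t=0\}.$$

**Lemma 2.** *For every $k\ge1$,*
$$\mathbb E(X-\mathbb EX)^k=p^k\sum_A S(A), \tag{1}$$
*where $A$ ranges over the $m\times k$ matrices with no zero column. The matrices of rank one contribute exactly $(1-p)\,p^{k-1}T_k$.*

*Proof.* By orthogonality of characters,
$$\mathbf 1[Mu=0]=p\sum_{a\in\mathbb F_2^m}(-1)^{a^{\mathsf T}Mu}.$$
For $u\neq0$ the mean of the left side is $p$, which is the term $a=0$. Hence
$$X-\mathbb EX=p\sum_{a\ne0}\ \sum_{u\in L}(-1)^{a^{\mathsf T}Mu}.$$
Expand the $k$-th power. Its terms are indexed by a matrix $A$ with nonzero columns $a_1,\dots,a_k$ and a matrix $U$ with rows $u_1,\dots,u_k\in L$. The exponent of $-1$ in such a term is
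$$\sum_j a_j^{\mathsf T}Mu_j=\sum_{r,c}M_{rc}\,(AU)_{rc}.$$
So the sign has mean $1$ if $AU=0$, and mean $0$ otherwise. This proves (1).

If $A$ has rank one, all its columns equal the same nonzero vector. There are $2^m-1=(1-p)/p$ such matrices, and each has $S(A)=T_k$. ∎

## 3. The upper bound

**Lemma 3.** *If $A$ has rank $d$ and no zero column, then for some $t$ with $k/d\le t\le k-d+1$,*
$$S(A)\le T_t\,N^{\,k-t-(d-1)} .$$

*Proof.* Put $A$ in reduced row echelon form. This does not change $S(A)$ and creates no zero column. The $d$ nonzero rows therefore contain at least $k$ ones, so one of them has a support $J$ of size $t\ge k/d$. The pivot columns of the other $d-1$ rows lie outside $J$.

The chosen row says that $\sum_{j\in J}u_j=0$, which leaves $T_t$ choices for $(u_j)_{j\in J}$. Each of the $k-t-(d-1)$ non-pivot vectors outside $J$ has $N$ choices. The remaining $d-1$ pivot vectors are then determined by their rows. ∎

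We need elementary bounds on $T_t$ and $F$. The computations come from [LM], and we repeat them here.

The polynomial $Z_t(x)^n$ enumerates the $t\times n$ matrices whose rows sum to zero, according to their number of ones. The matrices counted by $T_t$ have $\gamma tn$ ones. Hence $T_t\le\big(x^{-\gamma t}Z_t(x)\big)^n$ for all $x>0$. In particular,
$$T_k\le 2^{nF}. \tag{2}$$
Taking $x=\gamma/(1-\gamma)$ instead gives, for every $t\ge 1$,
$$T_t\le \Big(2^{th-1}\big(1+(1-2\gamma)^t\big)\Big)^n\le 2^{\,n\left(th-1+\frac1{\gamma t}\right)}. \tag{3}$$
The last step uses $(1-2\gamma)^t\le e^{-2\gamma t}\le\frac1{2\gamma t}$, and $1+v\le4^v$ for $v\ge0$.

The function $x^{-\gamma k}Z_k(x)$ is a positive combination of powers of $x$, so it is convex in $\ln x$. It tends to infinity as $x\to0$, and its derivative at $x=1$ is $k2^{k-1}(\frac12-\gamma)>0$. Its minimum is therefore attained in $(0,1)$. On that interval $Z_k(x)\ge\frac12(1+x)^k$, and $1+x\ge2^hx^\gamma$ by the weighted AM–GM inequality. Thus
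$$F\ge kh-1. \tag{4}$$

**Proof of the upper bound in Theorem 1.** By Lemma 2 and (2), rank one contributes at most $p^{k-1}2^{nF}$ to (1).

Let $A$ have rank $d\ge2$. By Lemma 3, the bound $N\le 2^{hn}$, (3) and (4),
$$S(A)\le 2^{\,n\left((k-d+1)h-1+\frac d{\gamma k}\right)}\le 2^{nF}\cdot2^{-(d-1)hn+\frac{dn}{\gamma k}}.$$
There are at most $2^{d(m+k)}$ such matrices, since each is a product of an $m\times d$ matrix and a $d\times k$ matrix. So rank $d$ contributes to (1) at most
$$p^{k-1}2^{nF}\cdot 2^{-(d-1)\delta n+d\left(k+\frac n{\gamma k}\right)} .$$
The hypotheses on $k$ give $k+\frac n{\gamma k}\le\frac{\delta n}4$, and we have $d\le2(d-1)$. The last factor is therefore at most $2^{-(d-1)\delta n/2}$. Since $\delta n\ge8$, these factors sum to less than $1$ over $d\ge2$. ∎

## 4. The lower bound

All terms of (1) are nonnegative, and $p\le\frac12$. Keeping only the matrices of rank one gives
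$$\mathbb E(X-\mathbb EX)^k\ge\tfrac12\,p^{k-1}T_k .$$
The lower bound in Theorem 1 thus follows from the next lemma. A sharper estimate of $T_k$, with a longer proof, appears in [LM].

**Lemma 4.** *For every $k\ge2$, we have $T_k\ge\dfrac{2\cdot 2^{nF}}{k(n+1)^k}$.*

We use Newton's inequalities [HLP, §2.22] in the following form: if a polynomial $\sum_jc_jy^j$ has positive coefficients and only real roots, then the ratios $c_{j+1}/c_j$ are nonincreasing in $j$.

*Proof.* *Step 1: fixing the total weight.* Write $Z_k(x)^n=\sum_{j=0}^Dc_jx^{2j}$, where $D=n\lfloor k/2\rfloor$ and all $c_j>0$. A root of $Z_k$ satisfies $|1+x|=|1-x|$, so it is purely imaginary. Hence $\sum_jc_jy^j$ has only real roots.

Since $i$ is even, $r=ki/2$ is an integer, and $r<kn/4\le D$. Choose $x>0$ with $x^2=c_r/c_{r+1}$. By Newton's inequalities, $c_rx^{2r}$ is a largest term of the sum $\sum_j c_jx^{2j}$. Therefore
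$$c_r\ \ge\ \frac{x^{-ki}Z_k(x)^n}{D+1}\ \ge\ \frac{2\cdot2^{nF}}{k(n+1)}. \tag{5}$$

*Step 2: equalizing the weights.* For $w\in\{0,\dots,n\}^k$, let $T(w)$ count the zero-sum $k$-tuples of vectors with weights $w_1,\dots,w_k$. Then $c_r$ is the sum of $T(w)$ over the at most $(n+1)^{k-1}$ vectors $w$ with $\sum_jw_j=ki$. By (5), it suffices to show that $T(i,\dots,i)=T_k$ is a largest summand.

Suppose $w\ne(i,\dots,i)$, say $w_1>i>w_2$. Fix $u_3,\dots,u_k$, and let $z$ be their sum, of weight $s$. The condition $u_1+u_2=z$ says that $u_1$ and $u_2$ are complementary on the support of $z$ and equal elsewhere. So the number of choices for $(u_1,u_2)$ is
$$\binom{s}{(s+w_1-w_2)/2}\binom{n-s}{(w_1+w_2-s)/2},$$
where a binomial coefficient is $0$ if its lower index is not an integer in range.

Replace $(w_1,w_2)$ by $(w_1-1,w_2+1)$. The second factor is unchanged. The lower index of the first factor drops by one and remains at least $s/2$, so that factor does not decrease. Summing over $u_3,\dots,u_k$, we see that $T(w)$ does not decrease. Finitely many such moves lead to $(i,\dots,i)$. ∎

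This completes the proof of Theorem 1.

## 5. Deduction of Theorem A

For distinct $u\in L$, the events $Mu=0$ are pairwise independent. Hence $\operatorname{Var}X=p(1-p)N$, which lies between $2^{\delta n}/(2n+2)$ and $2^{\delta n}$. Also $p^{k-1}2^{nF}\,2^{-k\delta n/2}=2^{n\Phi}$. In its range, Theorem 1 therefore gives
$$(2n+2)^{-k}\,2^{n\Phi}\ \le\ \frac{\mathbb E(X-\mathbb EX)^k}{\operatorname{Var}(X)^{k/2}}\ \le\ (2n+2)^{k}\,2^{n\Phi}.$$

Let $\gamma_\epsilon\in(0,\frac12)$ be the point with entropy $\epsilon$. Then $\gamma\ge\gamma_\epsilon$ and $\delta\ge\epsilon$. So Theorem A holds with
$$C_\epsilon=\frac8{\epsilon\gamma_\epsilon},\qquad c_\epsilon=\frac\epsilon8 .$$

Finally, (4) gives $\Phi\ge k\delta/2-1\ge k\delta/4$. The relative error in the exponent is thus $O\big(\frac{\log n}{\delta n}\big)$, uniformly in $k$. ∎

## 6. Complement: using all the rows

Nothing above depends on this section. Lemma 2 holds, with the same proof, for any nonempty set $L$ of nonzero vectors. We combine it with two ideas from [S]: treating the dependencies one after another, and interpolating between norms.

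Put $N=|L|$ and
$$K(y)=\sum_{u\in L}(-1)^{u\cdot y},\qquad \|K\|_t^t=2^{-n}\sum_{y\in\mathbb F_2^n}|K(y)|^t .$$
For the set of vectors of weight $i$, the function $K$ is the $i$-th Krawtchouk polynomial.

**Proposition 5.** *Let $L\subseteq\mathbb F_2^n\setminus\{0\}$ be any nonempty set. If $k\ge3$ and $\theta:=4^{\,k+n/(k-2)}/(pN)\le\frac12$, then*
$$0\ \le\ \mathbb E(X-\mathbb EX)^k-(1-p)p^{k-1}T_k\ \le\ 2\theta\,p^{k-1}\|K\|_k^k .$$

*Proof.* Define $\sigma>0$ by $\|K\|_k^k=N\sigma^{k-2}$. Since $\|K\|_2^2=N$ and $\max|K|=K(0)=N$, we have $2^{-n}N^k\le\|K\|_k^k\le N^{k-1}$. Hence
$$2^{-n/(k-2)}N\le\sigma\le N .$$

For $1\le t\le k$ and any $z$, the equation $u_1+\dots+u_t=z$ has at most $N\sigma^{t-2}$ solutions in $L^t$. For $t=1$ this holds because $\sigma\le N$. For $t\ge2$, the number of solutions is
$$2^{-n}\sum_y(-1)^{z\cdot y}K(y)^t\ \le\ \|K\|_t^t\ \le\ N\sigma^{t-2},$$
by Hölder's inequality between the exponents $2$ and $k$.

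Let $A$ have rank $d$ and no zero column. Solve the $d$ equations of its reduced echelon form in order. The $j$-th equation involves $t_j\ge1$ new unknowns, one of which is its pivot, and $\sum_jt_j=k$. Hence
$$S(A)\le\prod_{j=1}^dN\sigma^{t_j-2}=\|K\|_k^k\,(N/\sigma^2)^{d-1}.$$
There are at most $2^{d(m+k)}\le p^{-1}(4^k/p)^{d-1}$ matrices of rank $d\ge2$. They contribute at most $p^{k-1}\|K\|_k^k\,\theta^{d-1}$ to (1). Summing over $d\ge2$ finishes the proof. ∎

**Corollary 6.** *In the setting of Section 1, the bounds of Theorem 1 hold for all integers $2+8/\delta\le k\le\delta n/8$. For even $k$ in this range,*
$$1-2^{-\lambda n}\ \le\ \frac{\mathbb E(X-\mathbb EX)^k}{p^{k-1}\|K\|_k^k}\ \le\ 1+2(n+1)2^{-\delta n/2}.$$

*Proof.* In this range $\theta\le(n+1)2^{-\delta n/2}$. This is at most $\frac12$, because the range is empty unless $\delta n\ge8\sqrt n$. For even $k$ we have $T_k=\|K\|_k^k$, so Proposition 5 gives the displayed estimate.

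For the first assertion, by Proposition 5 and (2) it remains to check that $\|K\|_k^k\le2^{nF}$. This is known from [KS], and here is a direct proof. The value $K(y)$ is the coefficient of $\zeta^i$ in $\prod_{j=1}^n\big(1+(-1)^{y_j}\zeta\big)$. Let $0<x<1$, and let $\zeta$ be uniform on the complex circle $|\zeta|=x$. Cauchy's formula, Jensen's inequality and averaging over $y$ give
$$\|K\|_k^k\ \le\ x^{-ki}\,\mathbb E_\zeta\left(\frac{|1+\zeta|^k+|1-\zeta|^k}2\right)^{n}\ \le\ x^{-ki}Z_k(x)^n .$$
For the last step, each of $|1\pm\zeta|^k=(1+x^2\pm2\operatorname{Re}\zeta)^{k/2}$ is convex in $\operatorname{Re}\zeta$, so their sum is largest at $\zeta=\pm x$. Minimizing over $x\in(0,1)$ gives $2^{nF}$. ∎
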